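\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\mca}{\mathcal A}
\newcommand{\mco}{\mathcal O}
\newcommand{\rmg}{\mathrm G}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Sp}{Span}
\DeclareMathOperator{\op}{op}

\title{A short proof of Shabtai's theorem on polynomials in spectral projections of spin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shabtai proved that any polynomial in two projections asymptotically attains its largest possible norm on certain spectral projections of spin operators, and also on random projections of half rank. We give a short proof of both statements. It uses no asymptotics of special functions, no microlocal analysis and no limit theorem of random matrix theory.
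\end{abstract}

\tableofcontents

\section{Introduction}
For an integer $n = 2j+1 \ge 2$, let $J_1, J_2, J_3$ be the spin operators of the irreducible representation of $SU(2)$ on $\CC^n$. Each of them has the simple spectrum $\sigma_n = \{-j, -j+1, \dots, j\}$. In the standard orthonormal basis $(e_m)_{m \in \sigma_n}$,
\begin{equation}\label{spin_matrices}
J_3 e_m = m e_m, \qquad J_1 e_m = \tfrac 1 2 \left(a_m e_{m+1} + a_{m-1} e_{m-1}\right),
\end{equation}
where $a_m = \sqrt{j(j+1) - m(m+1)}$.

Write $\mca$ for the unital complex algebra freely generated by two idempotents $x,y$. All projections below are orthogonal. The set $\rmg_k(n)$ of rank $k$ projections on $\CC^n$ carries its unitarily invariant probability measure. For projections $P,Q$ on a finite dimensional space, let $\Sigma(P,Q) \subset [0,1]$ be the spectrum of $PQP$ as an operator on $\im P$.

Following a conjecture of D. Kazhdan, Shabtai (\cite{shabtai}) found the limit of $\Vert f(P,Q) \Vert_{\op}$, for every $f \in \mca$, when $P,Q$ are certain spectral projections of $J_3, J_1$, and when they are random. Whether this limit is as large as possible comes down to the following.

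\begin{question}
Can $\Sigma(P,Q)$ avoid a fixed subinterval of $(0,1)$ as $n \to \infty$?
\end{question}

We rule out such a gap directly. For random projections of half rank, the probability of a gap is a Gram determinant, and one test polynomial shows that it is small. For spin operators, a gap yields bounded solutions of a linear equation, and their weak limit cannot exist.

The proof in \cite{shabtai} is built on Halmos' canonical form and Spitkovsky's norm formula, on limit theorems for the Jacobi ensemble (\cite{collins, dumitriupaquette}), on the Hartman--Wintner theorem (\cite{hartmanwintner}), and on the limits of the matrix entries of the spin projections. These limits were computed in \cite{shabtai_comm} from the Bessel asymptotics of Wigner d-functions. Recently, Shabtai (\cite{shabtai_tori}) obtained a much more general maximality theorem for Berezin--Toeplitz operators, in which Bohr--Sommerfeld theory replaces that computation. The distribution of $\Sigma(P,Q)$ for random pairs can also be derived from asymptotic freeness (\cite{aubrun}). We assume none of these results. Beyond basic analysis and linear algebra, our proof of the maximality theorems quotes one formula, the joint density of the eigenvalues of $PQP$ for fixed $n$.

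The theorems below are Shabtai's, and our contribution is the shorter route to them. Several of its ingredients are borrowed. The embedding of $\CC^n$ in $L^2$ of the circle, and the limiting pair of projections, come from \cite{shabtai_comm, shabtai}. The link between maximality and the absence of gaps is explicit in \cite{shabtai_tori}. Taking the limit of a tridiagonal matrix, instead of the entries of its spectral projection, is the method of Borodin and Olshanski (\cite{borodinolshanski}, see in particular their treatment of the Krawtchouk ensemble). The last paragraph of the proof of Claim \ref{spin_gap} is the textbook argument for the Hartman--Wintner theorem (\cite{douglas}, 7.20). The determinant formula for gap probabilities is classical (see \cite{johansson}).

\subsection{Main results}
For $0 \le t \le 1$, consider the projections
\begin{equation*}
p = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}, \qquad
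q_t = \begin{pmatrix} t & \sqrt{t(1-t)} \\ \sqrt{t(1-t)} & 1-t \end{pmatrix}
\end{equation*}
on $\CC^2$, and for $f \in \mca$ put
\begin{equation*}
\psi_f(t) = \Vert f(p,q_t) \Vert_{\op}, \qquad M_f = \max_{[0,1]} \psi_f.
\end{equation*}
The function $\psi_f$ is continuous. It is the function of the same name in \cite{shabtai}, where it is written out in terms of the four entries of $f(p,q_t)$.

Let $0 < \alpha \le \frac 1 2$. For $i = 1,3$, let $P_{i,\alpha,n}$ be the spectral projection of $J_i$ corresponding to its $\lfloor \alpha n \rfloor$ smallest positive eigenvalues. For $\alpha = \frac 1 2$, this is $P_{i,n} = \mathbbm 1_{(0,\infty)}(J_i)$. Let $I^f_{n,\alpha}$ be the mean of $\Vert f(P,Q) \Vert_{\op}$ for independent random $P,Q \in \rmg_{\lfloor \alpha n \rfloor}(n)$. The main theorem reads as follows.

\begin{theorem}[\cite{shabtai}, Theorem 1.1]\label{main_theorem}
Let $0 \ne f \in \mca$. Then $M_f > 0$, and $\Vert f(P,Q) \Vert_{\op} \le M_f$ for any two projections on any complex Hilbert space. For each $n \ge 2$, equality holds for some $P,Q \in \rmg_{\lfloor n/2 \rfloor}(n)$. Moreover,
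\begin{equation*}
\lim_{n \to \infty} I^f_{n,1/2} = \lim_{n \to \infty} \Vert f(P_{3,n}, P_{1,n}) \Vert_{\op} = M_f.
\end{equation*}
\end{theorem}

We prove the statement about spin operators for all ranks at once.

\begin{theorem}[\cite{shabtai}, Theorem 1.4]\label{spin_theorem}
For every $f \in \mca$ and $0 < \alpha \le \frac 1 2$,
\begin{equation*}
\lim_{n \to \infty} \Vert f(P_{3,\alpha,n}, P_{1,\alpha,n}) \Vert_{\op} = M_f.
\end{equation*}
\end{theorem}

Sections \ref{two_projections_section}--\ref{spin_section} contain the complete proof of these two theorems. Section \ref{small_section} is a supplement, which recovers by the same method the contrasting result on random projections of smaller rank.

\begin{theorem}[\cite{shabtai}, Theorem 1.2]\label{small_theorem}
Let $0 < \alpha < \frac 1 2$ and $\lambda_\alpha = 4\alpha(1-\alpha)$. If $f \in \mca$ vanishes at the four points of $\{0,1\}^2$, then
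\begin{equation*}
\lim_{n \to \infty} I^f_{n,\alpha} = \max_{[0,\lambda_\alpha]} \psi_f.
\end{equation*}
\end{theorem}

\begin{example}
For $f = xy - yx$ we have $\psi_f(t) = \sqrt{t(1-t)}$. The limit for spin operators is always $\frac 1 2$, and the limit for random projections is smaller exactly when $\lambda_\alpha < \frac 1 2$.
\end{example}

\section{Preliminaries on pairs of projections}\label{two_projections_section}
We only need the finite dimensional theory, which goes back to Jordan.

\begin{lemma}[\cite{jordan}]\label{blocks}
A pair of projections $P,Q$ on a finite dimensional space is an orthogonal direct sum of pairs acting on lines and of copies of $(p,q_t)$ with $0 < t < 1$. The values of $t$ that occur are the elements of $\Sigma(P,Q) \cap (0,1)$.
\end{lemma}
\begin{proof}
If $P = 0$, diagonalize $Q$. Otherwise, take a unit vector $v \in \im P$ with $PQv = tv$. The vector $v' = Qv - tv$ satisfies
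\begin{equation*}
Pv' = 0, \qquad Qv' = (1-t)Qv, \qquad \Vert v' \Vert^2 = t(1-t).
\end{equation*}
If $t \in \{0,1\}$, then $v$ spans a line invariant under $P$ and $Q$. If not, $v$ and $v'/\Vert v' \Vert$ form an orthonormal basis of an invariant plane, in which $P,Q$ have the matrices $p,q_t$. Now pass to the orthogonal complement and repeat. The last assertion holds since a plane contributes $t$ to $\Sigma(P,Q)$, while a line can contribute only $0$ or $1$.
\end{proof}

\begin{lemma}\label{bound}
Let $f \in \mca$.
\begin{enumerate}
\item $\Vert f(P,Q) \Vert_{\op} \le M_f$ for any two projections on any complex Hilbert space.
\item If $0 < k < n$, then equality holds for some $P,Q \in \rmg_k(n)$.
\item If $f \ne 0$, then $M_f > 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Each of the four pairs of projections on a line is a summand of $(p,q_0)$ or $(p,q_1)$, so Lemma \ref{blocks} gives the bound in finite dimensions. In general, fix a vector $v$, and let $W$ be the span of its images under the words in $P,Q$ of length at most $\deg f$. The projections $P',Q'$ onto $PW$, $QW$ agree with $P,Q$ on $W$, hence $f(P,Q)v = f(P',Q')v$. They preserve the finite dimensional space $W + PW + QW$, so this vector has norm at most $M_f \Vert v \Vert$.

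2. Take $P = p \oplus R$ and $Q = q_t \oplus R$, where $\psi_f(t) = M_f$ and $R \in \rmg_{k-1}(n-2)$.

3. Write $f = c_0 + f_1(xy)xy + f_2(yx)yx + f_3(xy)x + f_4(yx)y$ with univariate polynomials $f_i$. Since $pq_tp = tp$ and $q_tpq_t = tq_t$,
\begin{equation*}
f(p,q_t) = c_0 + f_1(t)\, pq_t + f_2(t)\, q_tp + f_3(t)\, p + f_4(t)\, q_t.
\end{equation*}
Suppose that this vanishes for all $t$. The lower right entry at $t=1$ gives $c_0 = 0$. For $0 < t < 1$ the matrices $pq_t, q_tp, p, q_t$ are linearly independent, so every $f_i$ is zero.
\end{proof}

From now on, $\Delta$ denotes a non-empty interval $(t-\delta, t+\delta) \subset (0,1)$. By continuity, we can choose it so that $\psi_f > M_f - \varepsilon$ on $\Delta$. The two lemmas then give the following.

\begin{conclusion}\label{reduction}
For every $f \in \mca$ and $\varepsilon > 0$ there is an interval $\Delta$ such that
\begin{equation*}
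M_f - \varepsilon < \Vert f(P,Q) \Vert_{\op} \le M_f \quad \text{whenever } \Sigma(P,Q) \cap \Delta \ne \emptyset.
\end{equation*}
\end{conclusion}

\section{Proof of Theorem \ref{main_theorem}}\label{random_section}
Let $1 \le k \le \frac n 2$, let $P,Q \in \rmg_k(n)$ be independent and random, and put $w(s) = (1-s)^{n-2k}$. We quote the following classical formula.\footnote{It is a change of variables. Almost surely, $\im Q$ is the graph of a matrix $Z : \im P \to \ker P$, whose density is proportional to $\det(I + Z^*Z)^{-n}$, and $PQP = (I+Z^*Z)^{-1}$ on $\im P$. One multiplies this density by the Jacobian of the singular value decomposition.}

\begin{theorem}[\cite{collins}, Section 2; \cite{hiaipetz}, Section 1]\label{density}
The unordered eigenvalues $s_1, \dots, s_k$ of $PQP$ on $\im P$ have a joint density on $[0,1]^k$ which is proportional to
\begin{equation*}
\prod_{l < m} (s_l - s_m)^2 \prod_{m} w(s_m).
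\end{equation*}
\end{theorem}

Let $\pi_0, \pi_1, \dots$ be the orthonormal polynomials of the weight $w$ on $[0,1]$. For a Borel set $K \subset [0,1]$, define the Gram matrix
\begin{equation*}
G_K = \left( \int_K \pi_l \pi_m w \right)_{0 \le l,m < k}.
\end{equation*}

\begin{lemma}\label{gram}
For every real polynomial $h \ne 0$ of degree less than $k$,
\begin{equation*}
\PP\left(\Sigma(P,Q) \subset K\right) = \det G_K \le \frac{\int_K h^2 w}{\int_0^1 h^2 w}.
\end{equation*}
\end{lemma}
\begin{proof}
The Vandermonde product is a constant multiple of $\det(\pi_{l-1}(s_m))_{l,m=1}^k$. Expanding both copies of this determinant and integrating term by term gives
\begin{equation*}
\int_{K^k} \det\left(\pi_{l-1}(s_m)\right)^2 \prod_m w(s_m)\, ds = k! \det G_K.
\end{equation*}
Since $G_{[0,1]} = I$, the equality follows. Next, $0 \le G_K \le I$, so $\det G_K$ is at most the smallest eigenvalue of $G_K$. The fraction in the statement is a Rayleigh quotient of $G_K$, hence it is at least that eigenvalue.
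\end{proof}

\begin{claim}\label{random_gap}
If $k = \lfloor \frac n 2 \rfloor$, then $\PP\left(\Sigma(P,Q) \cap \Delta = \emptyset\right) \to 0$ for every interval $\Delta$.
\end{claim}
\begin{proof}
Apply Lemma \ref{gram} with $K = [0,1] \setminus \Delta$ and
\begin{equation*}
h(s) = \left(1 - (s-t)^2\right)^d, \qquad d = \left\lfloor \tfrac{k-1} 2 \right\rfloor.
\end{equation*}
Here $w(s)$ is $1$ or $1-s$, so $w \ge \frac \delta 2$ on $[t - \frac \delta 2, t + \frac \delta 2]$. Restricting the denominator to this interval, we get
\begin{equation*}
\PP\left(\Sigma(P,Q) \cap \Delta = \emptyset\right) \le \frac 2 {\delta^2} \left( \frac{1-\delta^2}{1-\delta^2/4} \right)^{2d} \longrightarrow 0. \qedhere
\end{equation*}
\end{proof}

Claim \ref{random_gap} and Conclusion \ref{reduction} show that $I^f_{n,1/2} \to M_f$. The remaining assertions of Theorem \ref{main_theorem} are Lemma \ref{bound} and the case $\alpha = \frac 1 2$ of Theorem \ref{spin_theorem}, which we prove next.

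\section{Proof of Theorem \ref{spin_theorem}}\label{spin_section}
Let $\TT$ be the unit circle, with coordinate $\zeta$ and normalized Lebesgue measure, and let $H^2 \subset L^2(\TT)$ be the closed span of $\{\zeta^l \ | \ l \ge 0\}$. Let $m_0 \in \{\frac 1 2, 1\}$ be the smallest positive element of $\sigma_n$. We view $\CC^n$ as a subspace of $L^2(\TT)$ by identifying $e_{m_0+l}$ with $\zeta^l$, and extend operators on $\CC^n$ by zero. Put
\begin{equation*}
X_n = J_1 / j, \qquad P_n = P_{3,\alpha,n}, \qquad Q_n = P_{1,\alpha,n}.
\end{equation*}
Then $X_n$ is a self-adjoint contraction, and
\begin{equation*}
\im P_n = \Sp\{\zeta^l \ | \ 0 \le l < \lfloor \alpha n \rfloor\}, \qquad Q_n = \mathbbm 1_{(0,\beta_n)}(X_n),
\end{equation*}
where $\beta_n = (m_0 + \lfloor \alpha n \rfloor)/j \to 2\alpha$. Let $E = \{\zeta \in \TT \ | \ 0 < \Re \zeta < 2\alpha\}$.

\begin{lemma}\label{strong}
$Q_n v \to \mathbbm 1_E v$ in norm for every $v \in L^2(\TT)$.
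\end{lemma}
\begin{proof}
For fixed $l$ we have $a_{m_0+l}/j \to 1$, so $X_n \zeta^l \to (\Re \zeta) \zeta^l$ by (\ref{spin_matrices}). As $\Vert X_n \Vert_{\op} \le 1$, it follows that $\chi(X_n) v \to \chi(\Re \zeta) v$ for all $v$ and all polynomials $\chi$, and then for all $\chi \in C[-1,1]$ by Weierstrass' theorem.

If such a $\chi$ vanishes near $0$ and $2\alpha$, then $\tilde \chi = \mathbbm 1_{(0,2\alpha)} \chi$ is continuous, and $Q_n \chi(X_n) = \tilde \chi(X_n)$ for large $n$. Therefore
\begin{equation*}
Q_n \chi(\Re \zeta) v = \tilde \chi(X_n) v + o(1) \longrightarrow \mathbbm 1_E\, \chi(\Re \zeta) v.
\end{equation*}
These vectors $\chi(\Re \zeta) v$ are dense in $L^2(\TT)$, since $\Re \zeta \in \{0, 2\alpha\}$ at only finitely many points. As $\Vert Q_n \Vert_{\op} \le 1$, the lemma follows.
\end{proof}

\begin{claim}\label{spin_gap}
Every interval $\Delta$ meets $\Sigma(P_n,Q_n)$ for all sufficiently large $n$.
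\end{claim}
\begin{proof}
Suppose that $\Sigma(P_n,Q_n)$ avoids $\Delta = (t-\delta,t+\delta)$ for infinitely many $n$. For large such $n$, the constant function $1$ lies in $\im P_n$, and we can solve
\begin{equation*}
P_n (Q_n - t) g_n = 1, \qquad g_n \in \im P_n, \qquad \Vert g_n \Vert \le 1/\delta.
\end{equation*}
Along a subsequence, $g_n$ converges weakly to some $g \in H^2$. Put $\phi = \mathbbm 1_E - t$. If $v$ is a polynomial in $\zeta$, then $\langle g_n, (Q_n - t) v \rangle = \langle 1, v \rangle$ for large $n$, and $(Q_n - t) v \to \phi v$ in norm by Lemma \ref{strong}. Passing to the limit, and using the density of polynomials, we obtain
\begin{equation}\label{limit_equation}
\langle \phi g, v \rangle = \langle 1, v \rangle \quad \text{for all } v \in H^2.
\end{equation}

The choice $v = \zeta^l g$ gives $\int_\TT \phi |g|^2 \zeta^{-l} = 0$ for $l \ge 1$. Since $\phi |g|^2$ is real, the same holds for $l \le -1$, so this integrable function is constant almost everywhere. It is non-negative on $E$ and non-positive on $\TT \setminus E$, and both sets have positive measure. The constant is therefore $0$. But $\phi$ vanishes nowhere, so $g = 0$, which contradicts (\ref{limit_equation}) with $v = 1$.
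\end{proof}

Claim \ref{spin_gap} and Conclusion \ref{reduction} prove Theorem \ref{spin_theorem}. This also completes the proof of Theorem \ref{main_theorem}.

\section{Proof of Theorem \ref{small_theorem}}\label{small_section}
We return to the notation of Section \ref{random_section}, with $k = \lfloor \alpha n \rfloor$, $\alpha < \frac 1 2$ and $n$ large. Put $b = \frac n 2 - k$. The functions $u_l = \pi_l \sqrt w$ form an orthonormal basis of $L^2[0,1]$. Jacobi's differential equation (\cite{szego}, Theorem 4.2.1) states that $-(s(1-s) w \pi_l')' = l(l+2b+1) w \pi_l$. Equivalently, $L u_l = \mu_l u_l$, where
\begin{equation*}
Lu = -\left(s(1-s)u'\right)' + Vu, \qquad V(s) = \frac{b^2}{1-s}, \qquad \mu_l = (l+b)(l+b+1).
\end{equation*}
Note that
\begin{equation}\label{levels}
\mu_{k-1} < \frac{n^2} 4 < \mu_k, \qquad V(s) = \frac{n^2} 4 \cdot \frac{1 - \lambda_\alpha + o(1)}{1-s}.
\end{equation}
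We combine Lemma \ref{gram} with two standard devices from the theory of Schr\"odinger operators, an Agmon-type cutoff and an approximate eigenfunction.

\begin{claim}\label{no_outliers}
If $\lambda_\alpha < r < 1$, then $\PP\left(\Sigma(P,Q) \subset [0,r]\right) \to 1$.
\end{claim}
\begin{proof}
Fix $r_0 \in (\lambda_\alpha, r)$ and a smooth real $\chi$ which equals $0$ on $[0,r_0]$ and $1$ on $[r,1]$. By (\ref{levels}), there is $c > 0$ such that $V - \mu_l \ge cn^2$ on $[r_0,1)$ for all $l < k$. Multiply $Lu_l = \mu_l u_l$ by $\chi^2 u_l$ and integrate by parts. The boundary terms vanish, and $u_l' (\chi^2 u_l)' = ((\chi u_l)')^2 - (\chi' u_l)^2$. Hence, for $l < k$,
\begin{equation*}
cn^2 \int_r^1 u_l^2 \le \int_0^1 (V - \mu_l) \chi^2 u_l^2 \le \int_0^1 s(1-s) (\chi' u_l)^2 \le \max |\chi'|^2.
\end{equation*}
Since $0 \le G_{[0,r]} \le I$, we get $\det G_{[0,r]} \ge 1 - \trace(I - G_{[0,r]}) = 1 - \mco(1/n)$.
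\end{proof}

\begin{claim}\label{no_gaps}
If $\Delta \subset (0,\lambda_\alpha)$, then $\PP\left(\Sigma(P,Q) \cap \Delta = \emptyset\right) \to 0$.
\end{claim}
\begin{proof}
For $0 < \eta < \delta$, fix a smooth real $u$ of norm $1$ supported in $[t-\eta,t+\eta]$. By (\ref{levels}), there are $c,C > 0$, independent of $\eta$, such that for large $n$,
\begin{equation*}
\Vert (L - V(t)) u \Vert \le C \eta n^2, \qquad \mu_l - V(t) \ge cn^2 \ \text{ for } l \ge k.
\end{equation*}
As $\langle (L - V(t))u, u_l \rangle = (\mu_l - V(t)) \langle u, u_l \rangle$, the function $\tilde u = \sum_{l \ge k} \langle u, u_l \rangle u_l$ has norm $\rho \le C\eta/c$. Now $u - \tilde u = h \sqrt w$ with $\deg h < k$, and $u = 0$ outside $\Delta$. For small $\eta$, Lemma \ref{gram} thus bounds the probability in question by $\rho^2/(1-\rho^2)$. Let $n \to \infty$, and then $\eta \to 0$.
\end{proof}

If $f$ vanishes on $\{0,1\}^2$, then $\psi_f(0) = \psi_f(1) = 0$, and Lemma \ref{blocks} gives $\Vert f(P,Q) \Vert_{\op} = \max_{\Sigma(P,Q)} \psi_f$. By the two claims and the continuity of $\psi_f$, this bounded random variable converges in probability to $\max_{[0,\lambda_\alpha]} \psi_f$. Theorem \ref{small_theorem} follows.

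\section{Concluding remarks}
Section \ref{spin_section} uses little about $SU(2)$. It requires that $P_n$ project onto the span of $1, \zeta, \dots, \zeta^{k_n}$ with $k_n \to \infty$, and that the self-adjoint contractions $X_n$ satisfy $X_n \zeta^l \to (\Re \zeta) \zeta^l$ for each $l$. So it also covers the finite Heisenberg groups discussed in \cite{shabtai}. There, $P_n$ projects onto the functions supported on an arc of $\ZZ/n\ZZ$, and $X_n$ is the real part of the cyclic shift.

For random projections of half rank, the proof of Claim \ref{random_gap} shows that a fixed gap has exponentially small probability. For spin operators our argument rests on compactness, and like the original one it gives no rate of convergence.

\end{document}
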